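\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\plog}{\mathrm{poly}(\log n)}

\title{Constant-Size Groups Suffice Against Byzantine Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attack-resistant overlays are commonly built from \defn{groups} of participants with an honest majority. Using proof-of-work, Jaiyeola, Patron, Saia, Young and Zhou reduced the group size from $O(\log n)$ to $O(\log\log n)$, at the price of a $1/\plog$ fraction of the network. They asked whether this size is necessary.

We show that the group size need not depend on $n$. Let the adversary hold any constant fraction $\beta<1/2$ of the computational power, and let $\eps\ge 1/n$. Then groups of size $O(\log(1/\eps))$ keep all but an $\eps$-fraction of the network working under churn, with $O(\log(1/\eps))$ links per participant and $O(\log n)$ messages per search. For constant $\eps$, these are the costs of a fault-free distributed hash table. With $s$ links, where $\log(1/\eps)\le s\le 1/\eps$, a search takes $O(\log n/\log s)$ expected messages. We give matching lower bounds on group size, state and search cost.
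\end{abstract}

\section{Introduction}

An open distributed system must keep working when some of its $n$ participants, or \defn{identifiers (IDs)}, are Byzantine. A standard defense assigns the work to groups of IDs with a good majority, each of which stands in for one reliable processor. This has three costs: communication inside a group, routing between groups, and the state that an ID keeps on its neighbors. All three grow with the group size.

Random groups of size $\Theta(\log n)$ are all good with high probability. Jaiyeola et al.~\cite{tiny} used proof-of-work (PoW) to show that size $O(\log\log n)$ is enough if a $1/\plog$ fraction of the network may be lost. They also gave a reason to expect little more. A search crosses about $\log n$ groups, and one bad group derails it, so each group should fail with probability below about $1/\log n$. They left a lower bound of $\Omega(\log\log n)$ as an open problem.

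This reasoning applies to a search that follows a single path. Our searches check each answer and back out of dead ends, and we prove that the detours cost only a constant factor. The result is the following: \textbf{to serve all but an $\eps$-fraction of the network, groups of size $\Theta(\log(1/\eps))$ are necessary and sufficient, whatever the size of the network.}

\subsection{Defining $\eps$-Robustness}

Following~\cite{tiny}, a system is \defn{$\eps$-robust} if all but an $\eps$-fraction of its groups have a good majority and can route securely to one another. We call these groups the \defn{core}. Our groups are disjoint, and we also require the core to contain all but an $\eps$-fraction of the good IDs present.

\head{What is counted?} The \defn{state} of an ID is the number of addresses it stores between operations. Searches and joins also use temporary working memory. The cost of an operation is the number of messages that good IDs send for it.

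\subsection{Related Work}

\head{Overlays Built from Groups.} Groups of logarithmic size can be maintained under churn~\cite{spreading,schord,cuckoo,now}, and OverChain~\cite{overchain} does so with the help of a blockchain. With such groups, threshold cryptography gives searches with $O(\log n)$ expected messages~\cite{young}. The smallest groups we know of in this line of work are those of~\cite{tiny}, which tolerates a sufficiently small constant~$\beta$. From that paper we take the problem, the use of PoW with periodically renewed strings, and the plan of building each epoch's network through the previous one.

\head{Sparse Networks.} Dwork et al.~\cite{dppu} introduced almost-everywhere communication on a fixed sparse graph. Random faults on bounded-degree graphs are treated in~\cite{benor,jrv}. Bafna and Minzer~\cite{bm} tolerate a small constant fraction of worst-case faults with constant degree and polylogarithmic work. These networks are static. Augustine et al.~\cite{acp} build a hash table on a static expander with $n/\plog$ Byzantine nodes. Gupta and Pandurangan~\cite{gp} maintain a constant-degree expander under churn with $o(n/\log n)$ Byzantine nodes. The adversaries in~\cite{bm,gp} may choose where the faults are and face no cryptography, so those results and ours are incomparable. We know of no earlier overlay with constant state that tolerates both churn and a constant fraction of Byzantine IDs.

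\head{Routing Around Faults.} Verifiable IDs, redundant paths and backtracking are familiar defenses in hash tables~\cite{castro,hk,myrmic,sybilcontrol}. We also borrow three ideas from fault-tolerant networks: a damaged expander keeps a giant component~\cite{ac}, expansion lets one charge dead ends to faults~\cite{lm}, and a vertex can be replaced by an expander, as in~\cite{bm}. The number of probes needed to find a path in a randomly damaged graph is studied in~\cite{abow}.

\subsection{Our Model and Preliminaries}\label{sec:model}

\head{The Adversary.} Time proceeds in synchronous steps. A machine can send to any address it knows, the recipient learns the sender's address, and a request and its reply fit in one step. Hash functions are random oracles with $\kappa=\Theta(\log n)$ output bits. In each step, $(1-\beta)n$ good machines make one puzzle query each, and a single adversary makes up to $\beta n$. Checking a claimed answer is free, and so is other hashing, up to a fixed polynomial total. The adversary sees every message, but not the private coins of good machines.

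Two features differ from~\cite{tiny}. We treat $n$, which is fixed in both models, as public. We also use hash-based signatures~\cite{merkle}, which need no assumption beyond the oracle.

\head{Input Graph.} Let $H$ be any public directed graph on $m$ vertices, with out-degree at most $\Delta$ and diameter $D$. No congestion bound is needed.

\head{IDs.} An \defn{epoch} consists of $T\le \mathrm{poly}(n)$ steps, where $T$ is at least a sufficiently large polynomial in $\Delta$, $D$ and $\log n$. An ID is a puzzle solution (Section~\ref{sec:pow}). It names an address and a public key, has a location in $[0,1)$, and is \defn{valid} for a constant number $K$ of epochs. Anyone who holds certain public strings can check it. An ID that a good machine finds by following the protocol is \defn{good}, and it is \defn{live} while that machine is present. The \defn{window} of epoch $j$ consists of epochs $j-K-2,\dots,j$.

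\head{Groups.} Cut $[0,1)$ into $m$ equal intervals called \defn{columns}, one for each vertex of $H$. Cut each column into $W$ equal \defn{cells}, and write $(u,i)$ for the cell of column $u$ in \defn{row} $i$. A cell has length $a/n$, so $n=maW$. Cut each column also into \defn{groups} of $g/a$ consecutive cells. The members of a group are the valid IDs located in it, and it is responsible for the keys in its interval. A \defn{region} is a cell or a group. Its \defn{nominal size} $\mu$ is $a$ or $g$, respectively. When $a=g$, cells and groups coincide.

\head{Joins and Departures.} Good machines occupy $(1-\beta)n$ seats, and a machine that departs is replaced in its seat at once. Departures happen between steps, at most $n$ times per window. We allow two kinds.
\begin{itemize}
\item \defn{Scheduled} departures have their seats and times fixed before the execution. There are at most $\gamma_1n$ per window.
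\item \defn{Targeted} departures are chosen adaptively by the adversary. For each epoch $j$ and each cell, by the end of epoch $j$ they remove at most $\gamma_2a$ of the good IDs valid in that epoch and located in that cell.
\end{itemize}
For $a=g$, the second kind corresponds to the per-group bound on departures assumed in~\cite{tiny}. The first kind is subject to no local constraint.

\head{Bootstrapping.} A \defn{bootstrap call} returns $g$ independent uniform samples from a set of currently valid IDs that includes every live ID. The caller can query them in the same step. Each machine and each ID makes one call per epoch. (In~\cite{tiny}, a joining ID is given $O(\log n)$ contacts from random groups.) Like~\cite{tiny}, we assume a correct start: for one window, a trusted party publishes a fresh string in each epoch, and it then sets up the first network.

\head{Constants.} We assume $\beta+\gamma_1+\gamma_2<1/2$ and set
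\[
\eta=\tfrac15\left(\tfrac12-\beta-\gamma_1-\gamma_2\right),\qquad K=\lceil 6/\eta\rceil,\qquad \delta=\eta^2/52 .
\]
Choose constants $a_0$, $C_1$, $C_2$ in this order, each sufficiently large, and let
\[
g=C_1\ln(1/\eps),\qquad a_0\le a\le g,\qquad aW=C_2\ln n,\qquad L=D+W .
\]
We ignore rounding and assume that $n$ is large. The abbreviation w.h.p.\ means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.

Write $\partial S$ for the set of vertices outside $S$ that have a neighbor in $S$. We use the following standard fact: for every $W$, there is a graph on $W$ vertices, with degree bounded by an absolute constant, in which
\begin{equation}\label{eq:exp}
|\partial S|\ge |S|/2\quad\text{whenever } |S|\le W/2 .
\end{equation}
A constant power of a bounded-degree expander~\cite{hlw} has this property.

\subsection{Overview and Our Main Result}

In Section~\ref{sec:static}, we join the cells of each column by an expander, and join the columns as in $H$. A constant fraction of the cells may be bad, but w.h.p.\ every column has a giant component of good cells. A depth-first search crosses these giants at constant cost per column. In Section~\ref{sec:dynamic}, the IDs of the next epoch find one another at the giants of the current epoch. Since \emph{every} column has a giant, failures do not accumulate. Section~\ref{sec:pow} supplies the IDs. Their lifetimes overlap, which is what allows any $\beta<1/2$.

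\begin{theorem}\label{thm:main}
Let $\beta+\gamma_1+\gamma_2<1/2$ and $1/n\le\eps\le1/2$. Let $g=C_1\ln(1/\eps)$ and $a_0\le a\le g$, and let $H$ be any input graph. W.h.p., in each of polynomially many epochs there is a core of groups with the following properties.
\begin{enumerate}
\item The core contains all but an $\eps$-fraction of the groups and of the live IDs. Each core group has at most $2g$ members, has a live majority, and can run Byzantine agreement.
\item Every live ID in the core can search for every key held by a core group. Any two core groups can route securely to each other.
\item Such a search costs $O(D+\log n)$ messages. For fixed endpoints, its expected cost is $O(L)=O(D+(\log n)/a)$. Secure routing has expected cost $O(L+g^2)$ if no member of the sending group departs meanwhile, and $O(gL+g^2)$ in any case.
\item Every good ID has state $O(\Delta a+g)$.
\end{enumerate}
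\end{theorem}

\begin{corollary}\label{cor:main}
For every $\beta<1/2$, we obtain $\eps$-robustness with groups of size $O(\log(1/\eps))$ and either of the following.
\begin{enumerate}
\item[(a)] With $a=g$: state $O(\log(1/\eps))$, and $O(\log n)$ messages per search.
\item[(b)] With $a=\Theta(\log s)$, for any $s$ with $\max(2,\ln(1/\eps))\le s\le 1/\eps$: state $O(s)$, and $O(\log n/\log s)$ expected messages per search.
\end{enumerate}
\end{corollary}

The table compares these bounds, up to constant factors, with those of~\cite{tiny}.

\begin{center}\small
\begin{tabular}{l|ccccc}
 & $\beta$ & $\eps$ & group size & state & search cost\\ \hline
\cite{tiny} & small & $1/\plog$ & $\log\log n$ & $(\log\log n)^2$ & $\log n\,(\log\log n)^2$\\
Cor.~\ref{cor:main}(a) & $<1/2$ & $1/\plog$ & $\log\log n$ & $\log\log n$ & $\log n$\\
Cor.~\ref{cor:main}(b) & $<1/2$ & $1/\plog$ & $\log\log n$ & $\log\log n$ & $\log n/\log\log\log n$\\
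Cor.~\ref{cor:main}(a) & $<1/2$ & any constant & $1$ & $1$ & $\log n$
\end{tabular}
\end{center}

Our searches are iterative, meaning that the searcher itself contacts each ID on the way. This mode is permitted in~\cite{tiny}, although the costs there are stated for forwarding along links. Proposition~\ref{prop:links} shows that constant-size groups also suffice for forwarding along links, with $O(\log n\log\log n)$ expected messages.

\head{Is this optimal?} Theorem~\ref{thm:lower} shows that the group size, the state, the search cost in (b), and the threshold $1/2$ are all optimal. This answers the question of~\cite{tiny}. Size $\Omega(\log\log n)$ is necessary if $\eps$ must be $1/\plog$. If $\eps=o(1)$ is enough, then any group size that tends to infinity will do.

\section{The Static Case}\label{sec:static}

In this section we fix one epoch and assume that the network has been built.

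\subsection{The Group Graph}

Let $X$ be a graph on the rows $1,\dots,W$ that satisfies~\eqref{eq:exp} and contains the path $1,2,\dots,W$. Let $d=O(1)$ bound its degree. We view each column as a copy of $X$, so each group is a connected set of cells.

An ID in cell $(u,i)$ keeps a \defn{table}, with one list of IDs for each of these regions:
\begin{itemize}
\item its own cell and its own group;
\item the cells $(u,i')$ with $i'$ adjacent to $i$ in $X$;
\item the cells $(v,i)$ with $u\to v$ in $H$.
\end{itemize}
A list holds at most $2\mu$ IDs, so the state is $O(\Delta a+g)$.

Each cell has a \defn{population}, which is an upper bound on the number of its IDs that are valid at any time in the epoch. The population of a set of cells is the sum. Each region is \defn{good} or \defn{bad} for the whole epoch. We call good cells \defn{blue} and bad cells \defn{red}. Sections~\ref{sec:dynamic} and~\ref{sec:pow} define these notions and establish three properties.
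\begin{itemize}
\item[\emph{S1.}] A good region has population at most $(1+\eta)\mu$, and at all times it has at least $(1/2+2\eta)\mu$ live IDs.
\item[\emph{S2.}] A live ID that lies in some good region can check the validity of IDs. Its list for each good region in its table contains all live IDs of that region.
\item[\emph{S3.}] Fix $k$ regions of the same kind. The probability that all are bad is at most $e^{-\delta\mu k}$. So is the probability that their total population exceeds $(1+\eta)\mu k$.
\end{itemize}
Nothing is assumed about the behavior of red cells.

\subsection{Performing a Search}

\head{Handles.} A \defn{handle} on a region is a set of exactly $\mu/2$ valid IDs located in it. The recipient of a handle can check it. By S1, at most $(1/2-\eta)\mu$ valid IDs of a good region are not live. Hence any handle on a good region contains at least $\eta\mu$ live IDs, \emph{no matter who supplied it}.

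\head{Fetching.} Suppose the searcher has a handle on a cell $c$, and $Y$ is a region in the table of $c$. To \defn{fetch} $Y$ from $c$, it asks the IDs of the handle, one at a time and in random order, for a handle on $Y$. It stops at the first correct answer. This costs at most $a$ messages. If $c$ and $Y$ are both good, then by S2 every live ID answers correctly. In that case the fetch succeeds, and each request succeeds with probability at least $2\eta$ given the past.

\head{Exploring.} The searcher starts with handles on some cells of a set $B$ of consecutive cells in column $u$, and wants to reach column $v$. It fixes a shortest path $u=u_0,u_1,\dots,v$ in $H$, and calls column $u_t$ \defn{level} $t$. The \defn{successors} of $(u_t,i)$ are its neighbors in the column and, below the last level, the cell $(u_{t+1},i)$. A cell is \defn{known} once the searcher has a handle on it. The searcher repeats one move:
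\begin{quote}
Among the known cells not yet expanded, pick one of highest level. \defn{Expand} it by fetching from it each successor that is not yet known.
\end{quote}
The exploration \defn{succeeds}, and stops, as soon as more than $W/2$ cells of the last level are known and all known cells of that level are expanded. It fails if nothing is left to expand before then. In either case it takes $O(aW(D+1))$ steps.

\head{Searching.} To search for a key held by group $G'$, an ID explores to the column of $G'$. It starts from the cells of its own group on which its group list provides a handle. It then fetches $G'$ from the known cells of $G'$ in turn, until it gets a handle on $G'$. This handle is the output. If $G'$ is good, asking the IDs of the handle for their group lists reveals all its live members. Each search message carries $O(a)$ IDs, except for the final reply, which carries $O(g)$.

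\head{Sweeping.} To \defn{sweep} column $v$, an ID explores to $v$. It then asks every ID in its handles on that column for the list of that ID's own cell, and keeps all valid IDs of the column that it hears of. This adds $O(aW)=O(\log n)$ messages.

\subsection{Analysis}

A column is \defn{sound} if it has at most $\eta W/6$ red cells and population at most $(1+\eta)aW$. The epoch is sound if every column is.

\begin{lemma}\label{lem:giant}
W.h.p.\ the epoch is sound. In a sound column $u$, the blue cells have a connected component, the \defn{giant}, with at least $(1-\eta/2)W$ cells. Every union $S$ of other blue components satisfies $|S|\le2|\partial S|$. The set $Q_u$ of live IDs in the giant always has size at least $aW/2$, and at least $1/2+\eta/2$ times the population of the column.
\end{lemma}
\begin{proof}
By S3, a column is unsound with probability at most
\[
2^We^{-\delta\eta aW/6}+e^{-\delta aW}\le 2e^{-\delta\eta aW/12}.
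\]
Since $aW=C_2\ln n$, a union bound gives the first claim.

Let $R$ be the set of red cells of a sound column, so $|R|\le W/8$. If $S$ is a union of blue components, then $\partial S\subseteq R$. If also $|S|\le W/2$, then~\eqref{eq:exp} gives $|S|\le 2|\partial S|\le W/4$. Now add up the components of size at most $W/2$, one at a time. Each has size at most $W/4$, so by induction the union never exceeds $W/2$, and therefore never exceeds $2|R|\le W/4$. The other blue cells number at least $W-3|R|\ge(1-\eta/2)W$. They lie in components of size more than $W/2$, of which there can be only one.

Finally, S1 gives $|Q_u|\ge(1/2+2\eta)(1-\eta/2)aW\ge(1/2+3\eta/2)aW$. This is at least $(1/2+\eta/2)(1+\eta)aW$.
\end{proof}

We will count connected sets as follows. In a graph of degree at most $d+2$, a connected set of $x$ vertices that contains a given vertex is traced by a walk of length less than $2x$ from that vertex. So there are at most $\lambda^x$ ways to choose such a set together with a subset of it, where $\lambda=2(d+2)^2$.

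\begin{lemma}\label{lem:cutoff}
Fix $k$ cells in distinct columns, and let $\ell\ge1$. The probability that the epoch is sound, and that each of these cells lies in a connected set of at least $\ell$ cells of its column that misses the giant, is at most $e^{-\delta a\ell k/4}$.
\end{lemma}
\begin{proof}
Let $B$ be such a set, and let $S$ be the union of the blue components that meet $B$. Then $A=B\cup S\cup\partial S$ is connected, and its blue cells are exactly $S$. By Lemma~\ref{lem:giant}, at least a third of $A$ is red. The $k$ sets $A$ are disjoint, so S3 bounds the probability by
\[
\Big(\sum_{x\ge\ell}\lambda^xe^{-\delta ax/3}\Big)^k\le e^{-\delta a\ell k/4},
\]
where we used $a\ge a_0$.
\end{proof}

The \defn{core} consists of the good groups that contain a cell of their column's giant.

\begin{lemma}\label{lem:core}
W.h.p.\ the core contains all but an $\eps$-fraction of the groups, and the other groups have total population at most $\eps n/2$.
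\end{lemma}
\begin{proof}
Sort the groups into $aW/g$ classes by their position within the column. Each class has $m$ groups, in distinct columns. Fix a class and let $k=\lceil\eps m/16\rceil$. For any $k$ of its groups, consider three events: all are bad; the epoch is sound and all miss their giants; their population exceeds $2gk$. By S3 and Lemma~\ref{lem:cutoff} with $\ell=g/a$, each has probability at most $e^{-\delta gk/4}$. The number of choices of $k$ groups is at most
\[
(16e/\eps)^k\le\eps^{-7k}=e^{7gk/C_1}\le e^{\delta gk/8}.
\]
Moreover $gk\ge\frac12C_1\ln n$. Indeed, $g$ alone is this large if $\eps\le n^{-1/2}$, and otherwise $k\ge n^{1/3}$. So w.h.p.\ none of these events occurs, for any choice in any class.

Each class then has at most $2(k-1)<\eps m/8$ groups outside the core. If $k=1$, there are none. Otherwise $k\le\eps m/8$, and their population is at most $4gk\le\eps mg/2$. Summing over the classes finishes the proof.
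\end{proof}

The next lemma holds for every behavior of the adversary. Given an exploration, let $A$ consist of $B$, the expanded cells, and their successors. Let $\rho$ be the number of red cells in $A$.

\begin{lemma}\label{lem:explore}
In a sound epoch, the following hold.
\begin{enumerate}
\item[(i)] If the exploration succeeds, then the whole giant of column $v$ is known.
\item[(ii)] If a cell of the giant of column $u$ is known at the start, then it succeeds.
\item[(iii)] It expands at most $L+4\rho$ cells.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Suppose that at some moment all known cells on levels $t$ and above are expanded, and that a cell of the giant of level $t$ is known. Fetches between blue cells succeed, so that whole giant is known. Giants on consecutive levels have more than $W/2$ cells each, so they share a row. By induction, the giant of the last level is known, and the condition for success holds.

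For (i), any set of more than $W/2$ cells of the last level meets its giant, and the observation applies to that level. For (ii), if nothing is left to expand, the observation applies to level $0$.

For (iii), let $\rho_t$ count the red cells of $A$ on level $t$. Fix a level $t$ other than the last, and consider the moment just before the final expansion on level $t$. All known cells on higher levels are expanded, and the exploration has not stopped. Let $S$ be the set of known blue cells on level $t+1$ at this moment. Since they are all expanded, $S$ is a union of blue components, and $\partial S$ consists of red cells of $A$. By the observation, $S$ does not include the giant. Lemma~\ref{lem:giant} therefore gives $|S|\le2\rho_{t+1}$.

For each blue cell already expanded on level $t$, the cell in the same row of level $t+1$ is either in $S$ or a red cell of $A$. So there are at most $3\rho_{t+1}$ such blue cells. In all, at most $1+\rho_t+3\rho_{t+1}$ cells are expanded on level $t$. Sum over $t$, and add $W$ for the last level.
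\end{proof}

In particular, a sweep of column $v$ that starts from a cell of a giant finds all of $Q_v$. This is because each handle on a blue cell contains a live ID, which lists all live IDs of that cell.

\begin{lemma}\label{lem:cost}
There is a constant $C$ with the following property. Fix $B$, $v$ and $z\ge0$. The probability that the epoch is sound and the exploration costs more than $C(L+z)$ messages is at most $5e^{-z}$. In a sound epoch, a search from a live ID in the core to a core group always succeeds, and its cost obeys the same bound.
\end{lemma}
\begin{proof}
The set $A$ is connected in the graph formed by the columns on the path, with edges between equal rows of consecutive levels. This graph has degree at most $d+2$, whatever $\Delta$ is. By Lemma~\ref{lem:explore}(iii), $|A|\le c_1(L+\rho)$, where $c_1=4(d+2)$.

Fix a cell of $B$. Let $\rho^*$ be the largest $k$ such that some connected set of at most $c_1(L+k)$ cells contains this cell and has at least $k$ red cells. Then $\rho\le\rho^*$, and $\rho^*$ depends only on the coloring. For $k\ge1$, S3 and $a\ge a_0$ give
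\[
\Pr[\rho^*=k]\le 2\lambda^{c_1(L+k)}e^{-\delta ak}\le2\lambda^{c_1L}e^{-\delta ak/2}.
\]
Summing over $k$, we get $a\rho^*=O(L+z)$ except with probability $4e^{-z}$.

A red cell takes part in $O(1)$ fetches, each costing at most $a$. These cost $O(a\rho^*)$ in total. There are $O(L+\rho^*)$ other fetches. In them, each request succeeds with probability at least $2\eta$ given the past. By a Chernoff bound, they cost $O(L+\rho^*+z)$ except with probability $e^{-z}$.

Now consider a search between core groups. By S1 and S2, the searcher starts with a handle on a cell of its giant. By Lemma~\ref{lem:explore}, it comes to know a blue cell of the target group. The last stage then makes at most one fetch from each red cell of $A$, followed by at most one fetch from a blue cell, which succeeds. The same accounting covers these fetches.
\end{proof}

Thus the expected cost is $O(L)$. Taking $z=\Theta(\log n)$ shows that w.h.p.\ polynomially many explorations and searches all cost $O(D+\log n)$. This holds even if their endpoints are chosen adaptively, since there are only polynomially many pairs $(B,v)$.

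\subsection{Operations by Groups}

Good IDs may disagree about which bad IDs belong to their group. The protocol of Dolev and Strong~\cite{ds} tolerates this, because membership can be checked.

\begin{lemma}\label{lem:agree}
Let $Y$ be a group or a column with population at most $N$. Let $Q$ be a set of good IDs in $Y$ that can check validity, know one another's addresses, and stay for $N$ steps. In $N$ steps they can agree on a set of pairs $(w,x)$, with at most one pair per valid ID $w$ of $Y$, that includes the input of every member of $Q$.
\end{lemma}
\begin{proof}
Each ID $w$ accepts its own pair, signs it, and sends it in step $1$ to the IDs of $Y$ that it knows. It accepts a new pair received in step $k$ if two conditions hold: the pair is signed by $k$ distinct valid IDs of $Y$, its owner first, and fewer than two pairs of that owner have been accepted. It then adds its signature and forwards the pair. Finally, it outputs the accepted pairs whose owner has only one accepted pair.

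A pair that is new to $w$ does not carry the signature of $w$, so it is accepted in a step $k<N$. By step $k+1$, every member of $Q$ has accepted either this pair or two pairs of its owner. Hence the outputs agree. A good owner signs only one pair of its own, so the inputs of $Q$ are included.
\end{proof}

In a good group the live IDs are a majority, so taking the majority of the output gives Byzantine agreement.

\begin{lemma}\label{lem:route}
In a sound epoch, a core group $G$ can securely send a message to a core group $G'$. The expected cost is $O(L+g^2)$ if no member of $G$ departs meanwhile, and $O(gL+g^2)$ in any case.
\end{lemma}
\begin{proof}
Divide time into slots, each long enough for a search. In each slot, every member of $G$ that lacks a handle on $G'$ searches for one with probability $1/g$. On first obtaining a handle, a member forwards it to its group. It then asks the IDs of the handle for their group lists, and sends the message to every valid member of $G'$ listed. A member of $G'$ accepts a message that comes from $g/2$ distinct members of $G$. By S1, the live members of $G$ reach this threshold and the others cannot.

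A slot has at most $2$ searchers in expectation, and with probability at least $1-e^{-1/2}$ it has at least one. So without departures, $O(1)$ searches are made in expectation. In any case, each member searches at most once. Given the coloring, each search has expected cost $O(L+a\rho^*)$. Everything else costs $O(g^2)$.
\end{proof}

The next result is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:links}
Let $a=a_0$ and $D=O(\log n)$. In a sound epoch, core groups can route securely using only the links in the tables, at expected cost $O(\log n\log\log n+g^2)$.
\end{proposition}
\begin{proof}
Cut the rows into \emph{bands} of $W'=C_3\ln\ln n$ rows, for a large constant $C_3$. Add to $X$ a graph satisfying~\eqref{eq:exp} on each band. The degree stays bounded, so all of the above still holds.

The members of $G$ sign the message and exchange signatures. A \emph{packet} is the message with signatures of $g/2$ members, which the adversary cannot produce alone. The packet is flooded through the first and last columns of the path, and through one fixed band of the columns in between. That is, each good ID in this area forwards the packet once to its lists for the successor cells in the area. A member of $G'$ that receives it passes it to its group and signs an acknowledgment, which returns in the same way. After a timeout, members of $G$ that have no acknowledgment sign a second packet, which is flooded through the whole of every column on the path.

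If a live member of $G$ has an acknowledgment, then $G'$ has the message. Otherwise the second packet is formed, and it reaches $G'$ because consecutive giants share a row. This flood costs $O(\log^2n+g^2)$.

Apply the proof of Lemma~\ref{lem:giant} to the chosen band in each column of the two paths. Except with probability $O(D)\,e^{-\delta\eta aW'/12}$, each such band has population $O(W')$ and a giant of its own with more than $W'/2$ cells. By Lemma~\ref{lem:cutoff}, in the two end columns the band's giant lies in the column's giant, except with probability $2W'e^{-\delta aW'/8}$. For large $C_3$, these probabilities sum to at most $1/\log n$. Outside these events, the first packet and its acknowledgment arrive, no second packet is formed, and the cost is $O(W+DW'+g^2)$.
\end{proof}

\section{The Dynamic Case}\label{sec:dynamic}

A new network is built in every epoch, and an operation that is cut off by the end of an epoch is restarted. Epoch $j$ has a public string $r_j$. Checking the IDs of epoch $j$ requires $r_{j-K-1},\dots,r_{j-2}$. Write $Q=\bigcup_uQ_u$. A good ID of epoch $j$ is \defn{lasting} if it was found in a seat with no scheduled departure in the window of epoch $j$.

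Section~\ref{sec:pow} provides two guarantees.
\begin{itemize}
\item[\emph{I1.}] In a sound epoch $j$, all IDs in $Q$ learn the same string $r_{j+1}$ before the joins begin.
\item[\emph{I2.}] Fix $k$ regions of the same kind. The probability that their population exceeds $(1+\eta)\mu k$ is at most $e^{-4\delta\mu k}$. So is the probability that they contain fewer than $(1/2+\gamma_2+2\eta)\mu k$ lasting IDs. Populations are independent of the coins used for bootstrap samples.
\end{itemize}

\subsection{Building New Group Graphs}

In the first step of epoch $j$, every good machine makes a bootstrap call and adopts the majority answer for $r_j$. Next, $r_{j+1}$ is generated. Then every good ID $w$ of epoch $j+1$ joins, in four synchronized phases. Let $u$ be the column of $w$.
\begin{enumerate}
\item \emph{Bootstrap.} The ID $w$ makes a call and adopts the majority answer for $r_{j-K-1},\dots,r_{j+1}$. It also asks each contact for a handle on that contact's cell.
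\item \emph{Locate.} From each of these handles in turn, $w$ explores the current network toward column $u$, until one exploration succeeds. Starting from the handles on column $u$ so obtained, it sweeps column $u$ and every column $v$ with $u\to v$.
\item \emph{Register.} It sends its ID to every ID found in the sweep of $u$. The recipients keep valid registrations until the next phase ends.
\item \emph{Retrieve.} For each region $Y$ in its table, $w$ asks every ID found in the sweep of the column of $Y$ for the new IDs registered in $Y$. It keeps the union of the valid ones, up to $2\mu$ of them.
\end{enumerate}

\subsection{Analysis}

A bootstrap call, and its caller, is \defn{lost} if at most half of its $g$ contacts are in $Q$. A region is \defn{good} in an epoch if the following conditions hold, and \defn{bad} otherwise.
\begin{itemize}
\item[\emph{G1.}] Its population is at most $(1+\eta)\mu$.
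\item[\emph{G2.}] It contains at least $(1/2+\gamma_2+2\eta)\mu$ lasting IDs.
\item[\emph{G3.}] None of its good IDs was lost when joining.
\end{itemize}
Only targeted departures can remove lasting IDs, and they remove at most $\gamma_2\mu$ of them. So S1 holds. The labels of an epoch are determined by its populations, the schedule, and the history before the epoch begins. In particular, the adversary cannot change them after seeing the bootstrap samples of that epoch.

We end the analysis at the first of three \defn{failures}: an unsound epoch, an epoch in which more than $\eta n$ machines are lost, or a cryptographic failure (Section~\ref{sec:pow}). \emph{Every probability bound for an epoch, including S3 and I2, refers to the stated event intersected with the event that no failure occurred in an earlier epoch.} Section~\ref{sec:static} uses S3 only through union bounds, so its lemmas remain true with this reading.

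\begin{lemma}\label{lem:boot}
In a sound epoch, given the populations and the past, the calls made in a step are lost independently, each with probability at most $e^{-\eta^2g/2}$.
\end{lemma}
\begin{proof}
The conditioning determines $Q$. By Lemma~\ref{lem:giant}, each sample lies in $Q$ with probability at least $1/2+\eta/2$. Apply Hoeffding's inequality.
\end{proof}

\begin{lemma}\label{lem:tables}
If epoch $j$ is sound, then S2 holds in epoch $j+1$.
\end{lemma}
\begin{proof}
Suppose that $w$ is not lost. Its majority answers come from $Q$, so it learns the correct strings; here we use I1 and, by induction, that the IDs in $Q$ were not lost themselves. It also receives a handle on a cell of a giant. By Lemma~\ref{lem:explore}(ii), one of its explorations succeeds. By Lemma~\ref{lem:explore}(i), it then knows the giant of column $u$. So each of its sweeps, of a column $v$, finds all of $Q_v$.

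Now let $w$ be a live ID in a good region. Let $Y$ be a good region in its table, lying in column $v$, and let $w'$ be a live ID of $Y$. By G3, neither $w$ nor $w'$ was lost. Some ID remains in $Q_v$ throughout the four phases. It receives the registration of $w'$ and reports it to $w$. By G1, the limit of $2\mu$ IDs is never reached, so $w$ keeps $w'$.
\end{proof}

By Lemma~\ref{lem:cost}, an ID that is not lost joins with $O((g+\Delta)(D+\log n))$ messages w.h.p. For constant $\eps$ and $\Delta$, this is of the same order as the bound for one search.

\begin{lemma}\label{lem:sparse}
S3 holds in every epoch.
\end{lemma}
\begin{proof}
The bound on populations is part of I2. A bad region is of one of three types: it violates G1; it violates G2; or it satisfies G1 and violates G3. If $k$ given regions are all bad, then some $k'=\lceil k/3\rceil$ of them have the same type. There are at most $3\cdot2^k$ choices of the type and of these regions.

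Fix one choice. For the first two types, I2 bounds the probability by $e^{-4\delta\mu k'}$. For the third type, each region has at most $2\mu$ good IDs, and these are determined before the calls are made. Lemma~\ref{lem:boot} then gives the bound $(2\mu e^{-\eta^2g/2})^{k'}$. This is at most $e^{-4\delta\mu k'}$, since $a_0\le\mu\le g$. The total is at most $3\cdot2^ke^{-4\delta\mu k/3}\le e^{-\delta\mu k}$.
\end{proof}

The bound does not depend on how many regions were bad in the previous epoch, as long as that epoch was sound. This is why one network per epoch is enough, where~\cite{tiny} needs two.

\section{Computational Puzzles}\label{sec:pow}

It remains to provide I1 and I2. Let $h$ and $h'$ be independent random oracles, and read the output of $h$ as a number in $[0,1)$.

\subsection{Generating an ID}

Let $\tau=1/(KT)$. An ID is a tuple $(i,\mathit{addr},\mathit{pk},\sigma,y)$ such that
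\[
y=h(i,r_i,\mathit{addr},\mathit{pk},\sigma)<\tau .
\]
Its location is $y/\tau$, and it is valid in epoch $j$ if $j-K-1\le i\le j-2$. Because the address and the key are hashed, an ID can be passed around but not stolen. In every step of epoch $i$ after the first, a good machine that made the call of that epoch tries a fresh random nonce $\sigma$ with the string it adopted. The good IDs are the solutions found in this way with the correct string $r_i$.

Good machines work for $K$ epochs on the IDs that are valid in a given epoch. The adversary can start earlier and finish later, but it gets at most $K+3$ epochs. Its advantage is therefore a factor $1+3/K$, in place of the factor $3$ in~\cite{tiny}.

A \defn{cryptographic failure} is any of the following:
\begin{itemize}
\item a signature is forged;
\item a value of $h$ is guessed without a query;
\item a good machine's puzzle query repeats an earlier query;
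\item some $r_i$ appears in a puzzle query before epoch $i-1$.
\end{itemize}
The first three have probability at most $\mathrm{poly}(n)2^{-\kappa}$. Lemma~\ref{lem:strings} gives the same bound for the fourth.

To define populations, draw in advance an independent uniform answer for each of the $n$ query slots of each step. A new query receives the answer of its slot, and other slots go unused. The \defn{population} of a cell in epoch $j$ is the number of slots in the window of $j$, used or not, whose answer $y$ satisfies $y<\tau$ with $y/\tau$ in the cell. Barring a cryptographic failure, every ID that is valid and in use in epoch $j$ comes from its own such slot. So the population is an upper bound on the number of valid IDs, as required.

\begin{lemma}\label{lem:ids}
I2 holds.
\end{lemma}
\begin{proof}
The union $U$ of the $k$ regions has length $\mu k/n$. Its population depends only on the slots. It is binomial with mean $(1+3/K)\mu k\le(1+\eta/2)\mu k$. By a Chernoff bound, it exceeds $(1+\eta)\mu k$ with probability at most $e^{-\eta^2\mu k/13}=e^{-4\delta\mu k}$.

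Call a good machine's query \emph{useful} if it is new, is made in an epoch $i\in[j-K-1,j-2]$ with the correct $r_i$, and comes from a seat with no scheduled departure in the window of $j$. Whether a query is useful is decided before its answer is revealed. There are at least $(1-\beta-\gamma_1)n$ such seats. In each of the $K$ epochs, such a seat makes $T-1$ useful queries unless its machine is lost or departs. In the absence of earlier failures, at most $\eta n$ machines are lost per epoch, and at most $n$ depart in total. Since $1/K+1/T\le\eta$, the number of useful queries is at least
\[
\big((1-\beta-\gamma_1-\eta)K-1\big)\,n(T-1)\ \ge\ N_0:=(1/2+\gamma_2+3\eta)KTn .
\]
The answers to the first $N_0$ useful queries, padded with dummy queries if there are fewer, are independent and uniform. The number of them that give an ID in $U$ is binomial with mean $(1/2+\gamma_2+3\eta)\mu k\le\mu k$. It falls short of this mean by more than $\eta\mu k$ with probability at most $e^{-\eta^2\mu k/2}$. All of these IDs are lasting.
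\end{proof}

\subsection{Generating Global Random Strings}

Fix a column $u^*$. In epoch $j$, each good ID in $u^*$ sweeps that column and picks $\kappa$ random bits. With these bits as inputs, the IDs run the protocol of Lemma~\ref{lem:agree} with $N=2aW$. Each sets $r_{j+1}=h'(j,\text{output})$.

The string then spreads in $D$ phases. Phase $t$ concerns the columns whose distance to $u^*$ in $H$ is $t$. Each good ID in such a column sweeps the next column on a shortest path to $u^*$, asks the IDs it finds for the string, and adopts the majority answer. All these sweeps start from the ID's own cell.

\begin{lemma}\label{lem:strings}
I1 holds. Moreover, except with probability $\mathrm{poly}(n)2^{-\kappa}$, the string $r_{j+1}$ appears in no puzzle query made before epoch $j$.
\end{lemma}
\begin{proof}
The IDs of $Q_{u^*}$ start their sweeps in the giant, so they find one another. By Lemma~\ref{lem:agree}, those that remain compute the same string. For any column $v$, a sweep by an ID in $Q$ finds all of $Q_v$. By Lemma~\ref{lem:giant}, these are more than half of the valid IDs of $v$. Induction on $t$ gives I1.

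The input to $h'$ contains $\kappa$ random bits chosen by a good ID in epoch $j$. So it was queried before that epoch with probability at most $\mathrm{poly}(n)2^{-\kappa}$. There are polynomially many new queries to $h'$ during epoch $j$. Each returns a string that occurred in an earlier puzzle query with probability at most $\mathrm{poly}(n)2^{-\kappa}$.
\end{proof}

The adversary may bias $r_{j+1}$. This does no harm, because Lemma~\ref{lem:ids} does not need the string to be uniform.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose no failure occurs before epoch $j$. Then S1 holds in epoch $j$ by definition, S2 by Lemma~\ref{lem:tables} or the correct start, and S3 by Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:giant}, w.h.p.\ epoch $j$ is sound. By Lemma~\ref{lem:boot}, each machine is then lost with probability at most $\eta/2$, independently. So more than $\eta n$ are lost with probability $e^{-\Omega(n)}$. For a large enough $\kappa=\Theta(\log n)$, w.h.p.\ there is no cryptographic failure. A union bound over the first epoch with a failure shows that w.h.p.\ there is none in polynomially many epochs.

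There are always at least $|Q|\ge n/2$ live IDs. Part 1 therefore follows from Lemma~\ref{lem:core}, S1 and Lemma~\ref{lem:agree}. Parts 2 and 3 follow from Lemmas~\ref{lem:cost} and~\ref{lem:route}. Part 4 is the size of a table.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $H$ be the de Bruijn graph on $\mathbb{Z}_m$, with edges $u\to\Delta u+i$ for $0\le i<\Delta$. Its diameter is at most $\lceil\log_\Delta m\rceil$. For (a), take $\Delta=2$ and $a=g$. For (b), take $\Delta=\lceil\sqrt s\,\rceil$ and $a=\max(a_0,\ln s)\le g$. Then $\Delta a+g=O(s)$ and $L=O(\log n/\log s)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Consider any system with $n$ IDs, of which $\beta n$ are bad for a constant $\beta>0$. It may use cryptography, and there need be no churn. Assume that each ID is responsible for at most an $n^{-1/2}$-fraction of the keys, and that a successful search outputs a good ID responsible for the key. In a search, only the initiator and the IDs that the search has reached send messages, and only to addresses that they store or have learned in that search. This covers both iterative searches and forwarding along links.

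\begin{theorem}\label{thm:lower}
Let $1/n\le\eps\le1/16$. Suppose that, with probability at least $1-1/n$, all but an $\eps$-fraction of the groups have a good majority, and all but an $\eps$-fraction of the good IDs can search for all but an $\eps$-fraction of the keys. Then the following hold.
\begin{enumerate}
\item[(i)] $\beta<1/2$.
\item[(ii)] If, with probability at least $1/2$, at least half of the groups have at most $k$ members, then $k=\Omega(\log(1/\eps))$.
\item[(iii)] If every ID has state at most $s$, then $s=\Omega(\log(1/\eps))$.
\item[(iv)] If also $2\le s\le n^{1/10}$, then from any initiator, a successful search needs $\Omega(\log n/\log s)$ messages for all but an $o(1)$-fraction of the keys.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the adversary choose the bad IDs uniformly at random, and let them follow the protocol up to the time in question. The groups and tables at that time are then independent of which IDs are bad. Any $k\le\beta n/2$ IDs are all bad with probability at least $(\beta/2)^k$, also when conditioned on one other ID being good. For larger $k$ or $s$, parts (ii) and (iii) are trivial. By hypothesis, the expected fraction of groups without a good majority is at most $2\eps$. So is the expected fraction of good IDs that cannot search.

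(i) If $\beta\ge1/2$, corrupt exactly half of the IDs. By symmetry, each group has a good majority with probability at most $1/2$. This contradicts $2\eps<1/2$.

(ii) The expected fraction of groups with no good member is at least $\frac14(\beta/2)^k$. Hence $(\beta/2)^k\le8\eps$.

(iii) In expectation, at least a $(\beta/2)^s$-fraction of the good IDs store only bad addresses. When the bad IDs fall silent, such an ID can find no good ID but itself, so it fails on almost all keys. Hence $(\beta/2)^s\le2\eps$.

(iv) This is the usual counting bound for hash tables (see~\cite{koorde}). Let the bad IDs keep following the protocol, and draw an edge from each ID to each address it stores. A search with at most $k$ messages outputs an ID within distance $k+1$ of the initiator. There are at most $2s^{k+1}$ such IDs. If $s^{k+1}\le n^{1/4}$, they are responsible for an $o(1)$-fraction of the keys.
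\end{proof}

\section{Conclusion and Future Work}

The group size needed for $\eps$-robustness is $\Theta(\log(1/\eps))$, for every $\beta<1/2$ and independently of $n$. The same amount of state is enough, and searches cost no more than in a fault-free network with that state, up to a constant factor. We have not tried to optimize the constants, which are large.

Three questions remain. First, when messages may travel only along stored links, Proposition~\ref{prop:links} is a factor $\log\log n$ above the lower bound for constant state. We do not know whether this factor can be removed while keeping the running time polylogarithmic. Second, our handles rely on a public value of $n$, and it would be useful to let the total computational power drift. Third, we assume a bootstrapping service, as does~\cite{tiny}. Can the service of~\cite{overchain}, or another, be made to work with constant state?

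\end{document}
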